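\documentclass[a4paper]{amsart}
\usepackage[left=35truemm,right=35truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\d{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}

\begin{document}

\title[Maximal estimates for orthonormal systems of waves]
{A short proof of the maximal estimates for orthonormal systems of wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the maximal estimates of Kinoshita, Ko and Shiraki for half-waves with orthonormal initial data. The proof treats all dimensions $n\ge2$ at once and yields the wider range of exponents found by Ko, Lee and Shiraki. We apply Plancherel's theorem directly to the density, so that neither Schatten duality nor any estimate for the wave kernel is needed. The only geometric input is the area of the part of a sphere between two parallel hyperplanes.
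\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $n\ge2$, and let $H^s(\R^n)$ be the Sobolev space normed by $\|f\|_{H^s}=\|(1-\Delta)^{s/2}f\|_{L^2}$. The half-wave evolution of $f$ is
\[
U_tf(x)=(2\pi)^{-n}\int_{\R^n}e^{i(x\cdot\xi+t|\xi|)}\widehat f(\xi)\,\d\xi .
\]
By work of Cowling \cite{Cowling} and Walther \cite{Walther}, the map $f\mapsto\sup_{0<t<1}|U_tf|$ is bounded from $H^s(\R^n)$ to $L^2$ of the unit ball $\B^n$ exactly when $s>\frac12$. For an orthonormal system $(f_j)_j$ in $H^s(\R^n)$, the corresponding inequality is
\begin{equation}\label{main}
\Big\|\sup_{0<t<1}\Big|\sum_j\lambda_j|U_tf_j|^2\Big|\Big\|_{L^\beta(\B^n)}
\lesssim\|\lambda\|_{\ell^\beta}.
\end{equation}
The cases $\beta=1$ and $\beta=\infty$ are elementary, and interpolating them gives \eqref{main} for $2s>n-\frac{n-1}\beta$. The problem is to go below this regularity.

\subsection{Previous works}
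Strichartz estimates for orthonormal systems originate with Frank, Lewin, Lieb and Seiringer \cite{FLLS} and Frank and Sabin \cite{FS}. Maximal estimates for such systems were introduced for the Schr\"odinger equation by Bez, Lee and Nakamura \cite{BLN} and developed in \cite{BKS}. For the wave equation, Kinoshita, Ko and Shiraki proved the following. We read a fraction with nonpositive denominator as $+\infty$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{KKS}}]\label{t:KKS}
Let $n\in\{2,3,4\}$, $\frac12<s<\frac n2$ and $\beta\ge1$. Suppose that
\begin{equation}\label{e:KKS}
\beta<
\begin{cases}
\min\Big\{\dfrac{2n-1}{2(n-2s)},\ \dfrac{2n-3}{2n-1-4s}\Big\},& n=3,4,\\[3mm]
\min\Big\{\dfrac{9}{14(1-s)},\ \dfrac{5}{12-14s}\Big\},& n=2.
\end{cases}
\end{equation}
Then every orthonormal system in $H^s(\R^n)$ satisfies \eqref{main}.
\end{theorem}

The essential case is $\beta=2$. In \cite{KKS} it is converted into a Hilbert--Schmidt bound by the duality principle of \cite{FS}. Pointwise estimates for the wave kernel and a dyadic decomposition in space then lead to a bilinear form on a thickened light cone. This form is controlled by versions of Wolff's lemma on intersecting annuli, with an additional tangential--transversal decomposition and a bootstrap when $n=2$.

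Ko, Lee and Shiraki \cite{KLS} subsequently found the sharp exponent at $\beta=2$ in every dimension. They also pass through duality and the wave kernel to a bilinear form on the cone. They estimate the Fourier transform of the thickened cone by Bessel asymptotics, and conclude with a further Littlewood--Paley decomposition and Bernstein's inequality in time.

\subsection{Main results}
To compare the ranges, put
\[
a_\sigma(\beta)=n-\frac{n-1}{\beta}-\sigma\min\Big\{\frac1\beta,\,1-\frac1\beta\Big\},
\qquad
\sigma_n=\begin{cases}\frac12,&n=2,\\ 1,&n\ge3.\end{cases}
\]

\begin{theorem}\label{t:main}
Let $n\ge2$, $1\le\beta\le\infty$ and $2s>a_{\sigma_n}(\beta)$. For every orthonormal system $(f_j)_j$ in $H^s(\R^n)$ and every complex sequence $\lambda\in\ell^\beta$,
\begin{equation}\label{e:global}
\Big\|\sup_{0\le t\le1}\sum_j|\lambda_j|\,|U_tf_j|^2\Big\|_{L^\beta(\R^n)}
\lesssim\|\lambda\|_{\ell^\beta}.
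\end{equation}
\end{theorem}

This contains Theorem~\ref{t:KKS}. Indeed, for finite $\beta$ and $0\le\sigma<n-1$, the condition $2s>a_\sigma(\beta)$ is equivalent to
\[
\beta<\min\Big\{\frac{n-1+\sigma}{n-2s},\ \frac{n-1-\sigma}{n-\sigma-2s}\Big\}.
\]
We obtain \eqref{e:KKS} by taking $\sigma=\frac12$ for $n=3,4$ and $\sigma=\frac27$ for $n=2$. In both cases $\sigma<\sigma_n$, and so $a_\sigma\ge a_{\sigma_n}$.

The range in Theorem~\ref{t:main} is the one obtained for \eqref{main} in \cite{KLS}; our contribution is the proof. By the examples in \cite[Section 2]{KKS}, the regularity is optimal up to the endpoint for all $\beta$ when $n=3$, for $\beta\le2$ when $n=2$, and for $\beta\ge2$ when $n\ge4$.

\medskip

\textbf{Novelty of the paper.}
We estimate the density $\sum_j\lambda_j|U_tf_j|^2$ itself, on the Fourier side. Its supremum in time is at most the integral of the absolute values of its temporal frequency components. By Plancherel's theorem and the Cauchy--Schwarz inequality, the component at frequency $\tau$ is controlled by the volume of a set
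\[
\{\eta:\ |\eta+\zeta|-|\eta|=\tau+O(1)\}.
\]
This set meets each sphere centered at the origin within a slab, which gains a factor $|\tau|^{-\sigma_n}$. The argument replaces the duality principle, the kernel estimates, the spatial decomposition and the bilinear estimate on the cone. No decay estimate for an oscillatory integral is used.

Reducing an $L^2$ bound for a product of waves to a measure estimate in frequency space is a classical method; see Klainerman and Machedon \cite{KM}, Foschi and Klainerman \cite{FK} and, for thickened cones, Selberg \cite{Selberg}. Chen, Hong and Pavlovi\'c \cite[Section 3]{CHP} used it to prove space-time $L^2$ estimates for densities of Hilbert--Schmidt operators under the Schr\"odinger flow. An, Li and Wang \cite{ALW} bound the maximal function of a product of two half-waves by splitting it into pieces with narrow temporal spectrum. We borrow these ideas, but the proof relies on no result from the papers cited.

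\subsection{Pointwise convergence}
Theorem~\ref{t:main} also gives the convergence of densities in \cite[Corollary 1.5]{KKS}, which we state in terms of the spectral decomposition of the initial operator.

\begin{corollary}
In the setting of Theorem~\ref{t:main}, suppose that $\beta<\infty$. Then, for almost every $x\in\R^n$,
\[
\lim_{t\to0^+}\sum_j\lambda_j|U_tf_j(x)|^2=\sum_j\lambda_j|f_j(x)|^2 .
\]
\end{corollary}

Indeed, the tails $\sup_{0\le t\le1}\sum_{j>J}|\lambda_j||U_tf_j|^2$ decrease with $J$ and tend to zero in $L^\beta$, hence almost everywhere. For almost every $x$, the series is therefore a uniformly convergent sum of continuous functions of $t\in[0,1]$ (see Subsection~\ref{s:loc} for the continuity).

\subsection*{Organization of the paper}
Section~\ref{s:reductions} contains the routine reduction of Theorem~\ref{t:main} to a frequency localized estimate at $\beta=2$. In Section~\ref{s:further} we deduce that estimate from a volume bound, which is proved in Section~\ref{s:volume}.

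\subsection*{Notational conventions}
\begin{itemize}
\item $A\lesssim B$: $A\le CB$ with $C$ depending only on $n$, $s$ and $\beta$.
\item $\chi_E$, $|E|$: the indicator function and the Lebesgue measure of $E$.
\item $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $a(\beta)=a_{\sigma_n}(\beta)$.
\item $P_k$, $k\ge1$: the Fourier multiplier with symbol $\chi_{\{2^{k-1}\le\langle\xi\rangle<2^k\}}$. These operators sum to the identity.
\end{itemize}

\section{Localization and reductions}\label{s:reductions}

By monotone convergence, it suffices to prove \eqref{e:global} for finite systems with all $\lambda_j>0$. We assume this from now on.

\subsection{Frequency localization}\label{s:loc}
Let $N\ge2$, let $\varphi$ be a measurable function with $0\le\varphi\le\chi_{\{|\xi|\le N\}}$, and let $(g_j)_j$ be orthonormal in $L^2(\R^n)$. Define
\[
u_j(x,t)=\int e^{i(x\cdot\xi+t|\xi|)}\varphi(\xi)g_j(\xi)\,\d\xi,
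\qquad
M\lambda(x)=\sup_{0\le t\le1}\sum_j\lambda_j|u_j(x,t)|^2 .
\]
We shall prove that
\begin{equation}\label{e:loc}
\|M\lambda\|_{L^\beta(\R^n)}\lesssim N^{a(\beta)}(\log N)\,\|\lambda\|_{\ell^\beta},
\qquad 1\le\beta\le\infty .
\end{equation}

To deduce Theorem~\ref{t:main}, take
\[
g_j=(2\pi)^{-\frac n2}\langle\xi\rangle^s\widehat{f_j},\qquad N=2^k,\qquad
\varphi=2^{(k-1)s}\langle\xi\rangle^{-s}\chi_{\{2^{k-1}\le\langle\xi\rangle<2^k\}} .
\]
Then $U_tP_kf_j=(2\pi)^{-n/2}2^{-(k-1)s}u_j(\cdot,t)$. Since $2s>a(\beta)$, \eqref{e:loc} gives
\[
\sum_{k\ge1}\Big\|\sup_{0\le t\le1}\Big(\sum_j\lambda_j|U_tP_kf_j|^2\Big)^{\frac12}\Big\|_{L^{2\beta}}
\lesssim\sum_{k\ge1}k^{\frac12}\,2^{(\frac{a(\beta)}2-s)k}\|\lambda\|_{\ell^\beta}^{\frac12}
\lesssim\|\lambda\|_{\ell^\beta}^{\frac12}.
\]
In particular, for almost every $x$ the series $\sum_kU_tP_kf_j(x)$ converges uniformly in $t\in[0,1]$. Its sum is the representative of $U_tf_j(x)$ that is continuous in $t$, which as usual is the one meant in \eqref{e:global}. The triangle inequalities in $\ell^2$ and $L^{2\beta}$ now yield \eqref{e:global}.

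\subsection{Interpolation and reduction to $\beta=2$}
Note that $a(\infty)=n$, $a(1)=1$ and $2a(2)=n+1-\sigma_n$. The case $\beta=\infty$ of \eqref{e:loc} follows from Bessel's inequality:
\[
\sum_j|u_j(x,t)|^2\le\|\varphi\|_{L^2}^2\lesssim N^n .
\]
For $\beta=1$, Plancherel's theorem gives $\|u_j(\cdot,t)\|_{L^2}\lesssim1$ and $\|\partial_tu_j(\cdot,t)\|_{L^2}\lesssim N$. Hence
\[
\int\sup_{0\le t\le1}|u_j|^2\,\d x
\le\int|u_j(x,0)|^2\,\d x+2\int_0^1\!\!\int|u_j|\,|\partial_tu_j|\,\d x\,\d t\lesssim N,
\]
and we multiply by $\lambda_j$ and sum. The case $\beta=2$ follows from the next proposition.

\begin{proposition}\label{p:beta2}
We have $\|M\lambda\|_{L^2}^2\lesssim N^{n+1-\sigma_n}(\log N)\,\|\lambda\|_{\ell^2}^2$.
\end{proposition}

For any other $\beta$, write $\frac1\beta=\frac{1-\theta}2+\frac\theta p$ with $p\in\{1,\infty\}$ and $0<\theta<1$, and normalize $\|\lambda\|_{\ell^\beta}=1$. The sequences $\mu_j=\lambda_j^{\beta/2}$ and $\nu_j=\lambda_j^{\beta/p}$ have norm one in $\ell^2$ and $\ell^p$ respectively, and $\lambda_j=\mu_j^{1-\theta}\nu_j^\theta$. H\"older's inequality, first in $j$ and then in $x$, gives
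\[
\|M\lambda\|_{L^\beta}\le\|M\mu\|_{L^2}^{1-\theta}\,\|M\nu\|_{L^p}^{\theta}.
\]
As $a(\beta)=(1-\theta)a(2)+\theta a(p)$, we obtain \eqref{e:loc}. It remains to prove Proposition~\ref{p:beta2}.

\section{Further reduction to a geometric estimate}\label{s:further}

For $\zeta\in\R^n$ and $\tau\in\R$, let
\[
E(\zeta,\tau)=\big\{\eta\in\R^n:\ |\eta|\le N,\ |\eta+\zeta|\le N,\
\big|\,|\eta+\zeta|-|\eta|-\tau\big|\le1\big\}.
\]
This set is empty if $|\tau|>N+1$. In Section~\ref{s:volume} we prove the following bound.

\begin{lemma}\label{l:volume}
For all $\zeta$ and $\tau$, we have $|E(\zeta,\tau)|\lesssim N^n(1+|\tau|)^{-\sigma_n}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:beta2}]
Let $\rho=\sum_j\lambda_j|u_j|^2$. Expanding the squares and calling the two frequencies $\eta+\zeta$ and $\eta$, we get
\[
\rho(x,t)=\iint e^{ix\cdot\zeta}\,e^{it(|\eta+\zeta|-|\eta|)}\,G(\zeta,\eta)\,\d\eta\,\d\zeta,
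\]
where
\[
G(\zeta,\eta)=\varphi(\eta+\zeta)\varphi(\eta)\sum_j\lambda_j\,g_j(\eta+\zeta)\overline{g_j(\eta)} .
\]
The functions $g_j(\eta+\zeta)\overline{g_j(\eta)}$ are orthonormal in $L^2(\R^{2n})$, so $\|G\|_{L^2}\le\|\lambda\|_{\ell^2}$. Also, $G$ vanishes unless $|\eta|,|\eta+\zeta|\le N$, so it is integrable.

We insert the identity
\[
\frac{2\sin t}{t}\,e^{itb}=\int_{b-1}^{b+1}e^{it\tau}\,\d\tau
\]
with $b=|\eta+\zeta|-|\eta|$, reading $\frac{\sin t}{t}$ as $1$ at $t=0$. By Fubini's theorem,
\[
\frac{2\sin t}{t}\,\rho(x,t)=\int_{|\tau|\le N+1}e^{it\tau}\rho_\tau(x)\,\d\tau,
\qquad
\rho_\tau(x):=\int e^{ix\cdot\zeta}\int_{E(\zeta,\tau)}G(\zeta,\eta)\,\d\eta\,\d\zeta .
\]
Since $\frac{2\sin t}{t}\ge1$ on $[0,1]$, this removes the supremum in time:
\begin{equation}\label{e:sup}
M\lambda(x)\le\int_{|\tau|\le N+1}|\rho_\tau(x)|\,\d\tau .
\end{equation}

Put $m(\tau)=\int\!\int_{E(\zeta,\tau)}|G(\zeta,\eta)|^2\,\d\eta\,\d\zeta$. Plancherel's theorem in $x$, the Cauchy--Schwarz inequality in $\eta$ and Lemma~\ref{l:volume} give
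\begin{equation}\label{e:piece}
\|\rho_\tau\|_{L^2}^2
=(2\pi)^n\int\Big|\int_{E(\zeta,\tau)}G(\zeta,\eta)\,\d\eta\Big|^2\d\zeta
\lesssim N^n(1+|\tau|)^{-\sigma_n}\,m(\tau).
\end{equation}
A given pair $(\zeta,\eta)$ contributes to $m(\tau)$ only for $\tau$ in an interval of length $2$. Hence $\int m\,\d\tau\le2\|G\|_{L^2}^2\le2\|\lambda\|_{\ell^2}^2$. By \eqref{e:sup}, Minkowski's inequality, \eqref{e:piece} and the Cauchy--Schwarz inequality in $\tau$, we conclude that
\begin{align*}
\|M\lambda\|_{L^2}^2
\le\Big(\int_{|\tau|\le N+1}\|\rho_\tau\|_{L^2}\,\d\tau\Big)^2
&\lesssim N^n\int_{|\tau|\le N+1}\frac{\d\tau}{(1+|\tau|)^{\sigma_n}}\ \int m(\tau)\,\d\tau\\
&\lesssim N^{n+1-\sigma_n}(\log N)\,\|\lambda\|_{\ell^2}^2. \qedhere
\end{align*}
\end{proof}

\section{Proof of Lemma~\ref{l:volume}}\label{s:volume}

Write $E=E(\zeta,\tau)$. Since $|E|\lesssim N^n$, we may assume that $|\tau|\ge2$ and $E\ne\emptyset$. The triangle inequality then gives $|\zeta|\ge|\tau|-1\ge|\tau|/2$.

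Fix $0<r\le N$ and let $S_r=\{\omega\in\mathbb S^{n-1}:r\omega\in E\}$. If $\omega,\omega'\in S_r$, the numbers $|r\omega+\zeta|$ and $|r\omega'+\zeta|$ are at most $N$ and lie within $1$ of $r+\tau$. Therefore
\[
2r\,|(\omega-\omega')\cdot\zeta|=\big|\,|r\omega+\zeta|^2-|r\omega'+\zeta|^2\big|\le4N .
\]
Thus $S_r$ lies in a slab $\{\omega\cdot\zeta/|\zeta|\in I\}$, where $I\subset[-1,1]$ is an interval of length at most $2N/(r|\zeta|)\le4N/(r|\tau|)$. The part of $\mathbb S^{n-1}$ in this slab has surface measure
\[
c_n\int_I(1-v^2)^{\frac{n-3}2}\,\d v\lesssim|I|^{\sigma_n},
\]
because the integrand is at most $1$ when $n\ge3$, and at most $(1-v)^{-1/2}+(1+v)^{-1/2}$ when $n=2$. Polar coordinates now give
\[
|E|\lesssim\int_0^N\Big(\frac{N}{r|\tau|}\Big)^{\sigma_n}r^{n-1}\,\d r\lesssim N^n|\tau|^{-\sigma_n}.
\]
This proves Lemma~\ref{l:volume}, and with it Theorems~\ref{t:main} and~\ref{t:KKS}. \qed

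\begin{remark}
Let $K(x,t)=\int_{|\xi|\le N}e^{i(x\cdot\xi+t|\xi|)}\,\d\xi$. The computation in Section~\ref{s:further} shows that $|E(\zeta,\tau)|$ is a constant multiple of the space-time Fourier transform of $\frac{\sin t}{t}|K(x,t)|^2$. Lemma~\ref{l:volume} thus plays the role of the Fourier decay estimate for the cone in \cite{KLS}. It is elementary because we do not first replace $|K|^2$ by a pointwise majorant: the Fourier transform is then simply a volume.
\end{remark}

\begin{remark}
For fixed $\alpha>0$, the same proof gives Theorem~\ref{t:main} for the Klein--Gordon propagator $e^{it\sqrt{\alpha-\Delta}}$, with constants depending also on $\alpha$. All that we need of the symbol $\phi(\xi)=(\alpha+|\xi|^2)^{1/2}$ is that it is radial and $1$-Lipschitz, that $\phi(\xi)^2-|\xi|^2$ is constant, and that $\phi(\xi)\le(1+\sqrt\alpha)N$ for $|\xi|\le N$.
\end{remark}

\end{document}
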